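\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\pf}{\operatorname{pf}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}

\title{On the Determinants and\\ Optimal Strategies of Tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The skew-adjacency matrix of a tournament of even order $n$ has determinant
$k^2$ for an odd integer $k\le n^{n/4}$. Klanderman, Montee, Piotrowski, Rice,
and Shader asked for the smallest odd $k$ that does not occur and showed that
it is at least quadratic in $n$. We determine this number up to a
subexponential factor. More precisely, \emph{(i)}~we show that every odd $k$
up to $n^{n/4}e^{-O(n^{7/12})}$ occurs, \emph{(ii)}~we deduce that the least
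order of a tournament with determinant $k^2$ is $(4+o(1))\ln k/\ln\ln k$, and
\emph{(iii)}~we prove that the smallest positive probability in the optimal
strategy of a tournament game on $n$ alternatives is
$n^{-n/4}e^{O(n^{7/12})}$. The same construction yields tournaments whose
skew-adjacency matrices have inverses as large as Hadamard's inequality
permits, again up to a subexponential factor.
\end{abstract}

\section{Introduction}

Which integers can be the determinant of a tournament with a given number of
alternatives? Here, the determinant of a tournament is that of its
skew-adjacency matrix, also known as its Seidel matrix. It vanishes when the
order $n$ is odd and is the square of an odd integer when $n$ is even. The
question therefore concerns the set $\D(n)$ of positive odd integers $k$ such
that $k^2$ is the determinant of a tournament of even order $n$.

By Hadamard's inequality, no element of $\D(n)$ exceeds $(n-1)^{n/4}$. Much
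less is known about the numbers below this bound. \citet{BBCL22} asked whether
every positive odd integer belongs to some $\D(n)$. \citet{KMP+24} answered
this affirmatively by showing that $\D(n)$ contains all odd integers up to
about $n^2/2$. They also proved that, for infinitely many $n$, some odd
integer below the maximum of $\D(n)$ is missing, and they asked how the
elements of $\D(n)$ are distributed and where the first missing value lies
(their Motivating Questions~(c) and~(d)). To our knowledge, their quadratic
bound is the best one available for the latter question.

Determinants of subtournaments also govern the \emph{tournament game}, in
which two players simultaneously name an alternative and the player with the
dominant alternative wins. \citet{LLL93} and \citet{FiRy95a} proved that this
game has a unique optimal strategy. Its support is the \emph{bipartisan set}.
The size of the probabilities in the optimal strategy was taken up by
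\citet{FiRy95b}.\footnote{We have not been able to consult that paper. We claim
no novelty for the lower bound in Theorem~\ref{thm:prob}, which is routine. We
know of no earlier construction with superexponentially small probabilities.}
Exponentially small probabilities are easy to obtain: nested $3$-cycles yield
$3^{-(n-1)/2}$ \citep[see, e.g.,][]{Maim25}. How much smaller they can be
depends on how ill-conditioned a skew-adjacency matrix can be.

Related questions have been studied for sign matrices without any symmetry
constraint. \citet{GrSl84} asked how large the inverse of such a matrix can
be, and \citet{AlVu97} showed that the answer is $n^{(1/2+o(1))n}$.
\citet{Shah22} realized all integers up to $\Omega(2^n/n)$ as determinants of
$0/1$-matrices by using the cofactors of one row as a number system. These
constructions do not carry over to tournaments directly. The usual way of
making a matrix skew-symmetric places it next to large zero blocks, and a
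tournament has no zeros off the diagonal.

In this paper, we show that $\D(n)$ contains every odd integer up to
$n^{n/4}e^{-O(n^{7/12})}$. Hence, the first missing value, the cardinality, and
the maximum of $\D(n)$ all agree with Hadamard's bound up to a factor of
$e^{o(n)}$. The proof has three steps. We first double every alternative,
which supplies the missing zero block after a change of basis. We then use an
Euler tour to arrange the columns of a Hadamard matrix into a nilpotent matrix
whose powers grow at almost the largest possible rate. Finally, we use these
powers as the place values of a number system. Combined with local reversals,
the construction also determines the smallest probability in an optimal
strategy up to a factor of $e^{o(n)}$.

\section{Pfaffians and Local Reversals}
\label{sec:prelim}

A \emph{tournament} $T=(A,\succ)$ consists of a finite set $A$ of alternatives
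and a relation $\succ$ that orients each pair of distinct alternatives in
exactly one direction. Its \emph{order} is $|A|$. We write $T-X$ for the
tournament obtained by deleting the alternatives in $X$, and $T-a$ for
$T-\{a\}$. The \emph{skew-adjacency matrix} $G(T)$ has entries $g(a,b)=1$ if
$a\succ b$, $g(a,b)=-1$ if $b\succ a$, and $g(a,a)=0$. We identify alternatives
with unit vectors and extend $g$ to the bilinear form
$g(u,u')=u^\top G(T)u'$. The all-ones vector is denoted by $\one$.

\begin{definition}
For a tournament $T$ of even order, let $\pf(T)=\sqrt{\det G(T)}$, where the
empty determinant is $1$. For even $n$, let $\D(n)$ be the set of values
$\pf(T)$ over all tournaments $T$ of order $n$.
\end{definition}

The number $\pf(T)$ is the absolute value of the Pfaffian of $G(T)$. The
Pfaffian is a sum of $1\cdot3\cdots(n-1)$ terms, each equal to $\pm1$, so
$\pf(T)$ is odd. Hadamard's inequality gives
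\begin{equation}\label{eq:hadamard}
1\le \pf(T)\le (n-1)^{n/4}.
\end{equation}

The following facts about tournaments of odd order are standard.

\begin{lemma}\label{lem:kernel}
Let $T=(A,\succ)$ be a tournament of odd order $n$. The kernel of $G(T)$ is
spanned by a vector $\kappa$ with $|\kappa_a|=\pf(T-a)$ for all $a\in A$.
Moreover, $\sum_{a\in A}\pf(T-a)\le n^{(n+1)/4}$.
\end{lemma}

\begin{proof}
The case $n=1$ is trivial, so let $n\ge3$. The matrix $G=G(T)$ is singular and
its principal minors of order $n-1$ are nonzero. Hence, $G$ has rank $n-1$ and
its adjugate has rank one. The adjugate is symmetric because $n$ is odd, and
its diagonal entries are the positive numbers $\pf(T-a)^2$. It therefore equals
$\kappa\kappa^\top$ for a vector $\kappa$ as in the statement.

Let $\pm\mathrm{i}\lambda_j$, for $1\le j\le (n-1)/2$, be the nonzero
eigenvalues of $G$. The sum of the squared entries of $G$ is
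$n(n-1)=2\sum_j\lambda_j^2$. Comparing coefficients of the characteristic
polynomial and applying the inequality of arithmetic and geometric means, we
obtain
\[
\sum_{a\in A}\pf(T-a)^2=\prod_j\lambda_j^2\le n^{(n-1)/2}.
\]
The claim now follows from the Cauchy--Schwarz inequality.
\end{proof}

We will use two operations on tournaments. The \emph{local reversal} at an
alternative $a$ reverses all edges incident to $a$.\footnote{The term is due to
\citet{BBSS18}, who used this operation to study the bipartisan set. A sequence
of local reversals is also known as a \emph{switching}.} A sequence of local
reversals replaces $G(T)$ with $DG(T)D$, where $D$ is a diagonal matrix with
diagonal entries $\pm1$, and every such $D$ arises in this way. Local reversals
thus preserve the determinant of every subtournament.

The second operation is the removal of twins. Two alternatives $a$ and $a'$ are
\emph{twins} if $g(a,b)=g(a',b)$ for all other alternatives $b$.

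\begin{lemma}\label{lem:twins}
If $a$ and $a'$ are twins in a tournament $T$ of even order, then
$\pf(T)=\pf(T-\{a,a'\})$.
\end{lemma}

\begin{proof}
Subtract row $a'$ from row $a$ and column $a'$ from column $a$. The new row $a$
and the new column $a$ each have a single nonzero entry, which is $\pm1$ and
lies in position $a'$. Expanding along this row and this column shows that
$|\det G(T)|=|\det G(T-\{a,a'\})|$.
\end{proof}

\section{Tournaments from Oriented Matrices}
\label{sec:oriented}

We now reduce the construction of tournaments to that of matrices that need not
be skew-symmetric and may contain zeros.

\begin{definition}
A square matrix $B=(b_{ij})$ is \emph{oriented} if its entries lie in
$\{-1,0,1\}$ and $b_{ij}b_{ji}=0$ for all $i$ and $j$. In particular, its
diagonal is zero.
\end{definition}

\subsection{Doubling}

\begin{lemma}\label{lem:doubling}
Let $B$ be an oriented matrix of order $m$ and let $\beta\in\{-1,0,1\}^m$.
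There is a tournament $T$ of order $2m+2$ with two alternatives $w$ and $c$
such that
\[
\pf(T)=\left|\det\begin{pmatrix}I+2B&2\beta\\ \one^\top&1\end{pmatrix}\right|
\qquad\text{and}\qquad
\pf(T-\{w,c\})=|\det(I+2B)|.
\]
\end{lemma}

\begin{proof}
The alternatives of $T$ are $x_1,\dots,x_m,y_1,\dots,y_m,w$, and $c$. We define
the edges as follows.
\begin{itemize}
\item For every $i$, let $x_i\succ y_i$.
\item If $b_{ij}\ne0$, let $g(x_i,a)=b_{ij}$ and $g(y_i,a)=-b_{ij}$ for both
$a\in\{x_j,y_j\}$.
\item If $i<j$ and $b_{ij}=b_{ji}=0$, let $x_i$ and $y_i$ both dominate $x_j$
and $y_j$.
\item If $\beta_i\ne0$, let $g(x_i,w)=\beta_i$ and $g(y_i,w)=-\beta_i$.
Otherwise, let $x_i$ and $y_i$ both dominate $w$.
\item Let $c$ dominate all other alternatives.
\end{itemize}
Since $B$ is oriented, every edge is defined exactly once.

Let $e_i=x_i-y_i$. We claim that, for $i\ne j$,
\begin{equation}\label{eq:pairing}
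g(e_i,x_j)=g(e_i,y_j)=2b_{ij}.
\end{equation}
If $b_{ij}\ne0$, this is the second rule. If $b_{ij}=0$, then the edges between
the two pairs are given by the second rule for $b_{ji}$ or by the third rule.
In both cases, $x_i$ and $y_i$ are related to $x_j$ in the same way and to
$y_j$ in the same way, which proves \eqref{eq:pairing}. It follows that
$g(e_i,e_j)=0$ for all $i$ and $j$. Furthermore,
\[
g(e_i,y_i)=1,\quad g(e_i,w)=2\beta_i,\quad g(e_i,c)=0,\quad
g(c,y_i)=g(c,w)=1.
\]

Now consider the basis $(e_1,\dots,e_m,c,\,y_1,\dots,y_m,w)$. The change of
basis has determinant $\pm1$, and in the new basis $g$ has the matrix
\[
\begin{pmatrix}0&K\\-K^\top&F\end{pmatrix},\qquad\text{where}\qquad
K=\begin{pmatrix}I+2B&2\beta\\ \one^\top&1\end{pmatrix}
\]
and $F$ is some square matrix. Its determinant is $(\det K)^2$, regardless of
$F$. This is the first identity. Omitting $w$ and $c$ from the same computation
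gives the second one.
\end{proof}

\subsection{A Nilpotent Matrix with Large Powers}

A \emph{Hadamard matrix} of order $s$ is an $s\times s$ matrix with entries
$\pm1$ and pairwise orthogonal columns. If one exists, we call $s$ a
\emph{Hadamard order}. Rank-one blocks formed from the columns of a Hadamard
matrix are a classical tool in design theory \citep[see, e.g.,][]{Khar85}. We
arrange such blocks along an Euler tour.

\begin{lemma}\label{lem:euler}
Let $s$ be a Hadamard order, let $v\ge 2s+1$ be an integer, and let $L=vs$.
There are a nilpotent oriented matrix $B_0$ of order $L$ and pairwise
orthogonal vectors $u_0,\dots,u_{L-1}\in\{-1,0,1\}^L$ such that
\begin{enumerate}
\item[(i)] every $u_t$ has exactly $s$ nonzero entries,
\item[(ii)] every coordinate is nonzero in exactly $s$ of the vectors $u_t$,
and
\item[(iii)] $(I+2B_0)^{-1}u_0=\sum_{t=0}^{L-1}(2s)^tu_t$.
\end{enumerate}
\end{lemma}

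\begin{proof}
Consider the digraph on $\mathbb{Z}_v$ with arcs $i\to i+j$ for $1\le j\le s$.
Since $v>2s$, it has no loops and no pair of opposite arcs. It is strongly
connected, and all indegrees and outdegrees equal $s$. It therefore has an
Euler tour $i_0\to i_1\to\dots\to i_L=i_0$, and every vertex occurs exactly $s$
times among $i_0,\dots,i_{L-1}$.

Divide the $L$ coordinates into $v$ blocks of size $s$, indexed by
$\mathbb{Z}_v$, and let $h_1,\dots,h_s$ be the columns of a Hadamard matrix. If
$i_t$ is the $r$th occurrence of its vertex, let $u_t$ be equal to $h_r$ on
block $i_t$ and zero elsewhere. These vectors satisfy (i) and (ii). Any two of
them either have disjoint supports or are given by different columns, so they
form an orthogonal basis. Define
\[
B_0=-\sum_{t=0}^{L-2}u_{t+1}u_t^\top.
\]
The term with index $t$ has entries $\pm1$ in the rows of block $i_{t+1}$ and
the columns of block $i_t$, and is zero elsewhere. The tour uses no arc twice,
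so different terms have disjoint supports. Since there are no loops and no
opposite arcs, $B_0$ is oriented.

By orthogonality, $B_0u_t=-su_{t+1}$ for $t<L-1$ and $B_0u_{L-1}=0$. Hence,
$B_0$ is nilpotent and
\[
(I+2B_0)^{-1}u_0=\sum_{t=0}^{L-1}(-2B_0)^tu_0=\sum_{t=0}^{L-1}(2s)^tu_t.
\qedhere
\]
\end{proof}

For example, let $s=2$ and $v=5$ and take the tour $0,1,2,3,4,0,2,4,1,3,0$. The
vectors $u_0,\dots,u_4$ equal $(1,1)$ on blocks $0,1,2,3,4$, and the vectors
$u_5,\dots,u_9$ equal $(1,-1)$ on blocks $0,2,4,1,3$, respectively. The matrix
$I+2B_0$ has order $10$ and determinant $1$, and its inverse maps $u_0$ to
$u_0+4u_1+\dots+4^9u_9$.

\section{The Range of the Determinant}
\label{sec:range}

The powers of $2s$ in Lemma~\ref{lem:euler} will serve as place values. The
corresponding digits are too large to be matrix entries, so we spread them over
logarithmically many additional rows by means of the following lemma.

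\begin{lemma}\label{lem:digits}
Every integer $y$ with $|y|\le 2^\ell-1$ can be written as
$y=\sum_{j=1}^{\ell}(2^j-1)\varepsilon_j$ with
$\varepsilon_1,\dots,\varepsilon_\ell\in\{-1,0,1\}$.
\end{lemma}

\begin{proof}
We use induction on $\ell$, the case $\ell=0$ being trivial. If
$|y|\le2^{\ell-1}-1$, let $\varepsilon_\ell=0$. Otherwise, let
$\varepsilon_\ell$ be the sign of $y$. In both cases,
$|y-(2^\ell-1)\varepsilon_\ell|\le 2^{\ell-1}-1$.
\end{proof}

\begin{theorem}\label{thm:explicit}
Let $s$ be a Hadamard order, let $v\ge2s+1$ be an integer, and let
$\ell=\lfloor2\log_2s\rfloor+2$. For every even $n\ge2(vs+\ell+1)$ and every
positive odd $k\le(2s)^{vs}$, there is a tournament $T$ of order $n$ with two
alternatives $w$ and $c$ such that $\pf(T)=k$ and $\pf(T-\{w,c\})=1$.
\end{theorem}

\begin{proof}
Let $L=vs$, take $B_0$ and $u_0,\dots,u_{L-1}$ from Lemma~\ref{lem:euler}, and
let
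\[
z=\sum_{t=0}^{L-1}(2s)^tu_t\qquad\text{and}\qquad N=\frac{1-k}{2}.
\]

We first express the integer $N$ in terms of $z$. Since $|\one^\top u_t|\le s$,
we have $|\one^\top z|<s(2s)^L/(2s-1)\le(2s)^L$. Together with
$|N|<(2s)^L/2$, this gives $|N-\one^\top z|<(2s)^{L+1}$. Expanding in base
$2s$, we find integers $\varepsilon,d_0,\dots,d_{L-1}$, all of absolute value
less than $2s$, such that
\[
N-\one^\top z=\varepsilon+\sum_{t=0}^{L-1}d_t(2s)^{t+1}.
\]
Let $y=\sum_td_tu_t$. By orthogonality and Lemma~\ref{lem:euler}(i), we have
$2y^\top z=\sum_td_t(2s)^{t+1}$, and thus
\begin{equation}\label{eq:N}
N=\one^\top z+\varepsilon+2y^\top z.
\end{equation}
By Lemma~\ref{lem:euler}(ii), every entry of $y$ has absolute value less than
$2s^2$. The same bound holds for $\varepsilon$, and $2s^2\le2^\ell-1$. Applying
Lemma~\ref{lem:digits} to $\varepsilon$ and to each entry of $y$ yields numbers
$\varepsilon_j\in\{-1,0,1\}$ and vectors $r_j\in\{-1,0,1\}^L$ with
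\begin{equation}\label{eq:split}
\varepsilon=\sum_{j=1}^{\ell}(2^j-1)\varepsilon_j
\qquad\text{and}\qquad
y=\sum_{j=1}^{\ell}(2^j-1)r_j.
\end{equation}

Next, we define the input of Lemma~\ref{lem:doubling}. Let $m=n/2-1\ge L+\ell$.
Let $R$ be the $\ell\times L$ matrix with rows $r_1^\top,\dots,r_\ell^\top$, and
let $U$ be the $\ell\times\ell$ matrix with ones directly above the diagonal
and zeros elsewhere. Define
\[
B=\begin{pmatrix}B_0&0&0\\-R&-U&0\\0&0&0\end{pmatrix}
\qquad\text{and}\qquad
\beta=\begin{pmatrix}u_0\\(\varepsilon_j)_{1\le j\le\ell}\\0\end{pmatrix},
\]
where the last block has size $m-L-\ell$ and may be empty. The matrix $B$ is
block triangular, and its diagonal blocks are oriented and nilpotent. Hence,
$B$ is oriented and $\det(I+2B)=1$.

Let $\zeta=(I+2B)^{-1}\beta$. Its first block is $z$ by
Lemma~\ref{lem:euler}(iii), and its last block is zero. The entries
$\zeta_1,\dots,\zeta_\ell$ of its middle block satisfy
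\[
\zeta_j=\varepsilon_j+2r_j^\top z+2\zeta_{j+1},
\qquad\text{where }\zeta_{\ell+1}=0.
\]
Therefore, $\zeta_j=\sum_{i=j}^{\ell}2^{i-j}(\varepsilon_i+2r_i^\top z)$.
Summing over $j$ and using \eqref{eq:split} and \eqref{eq:N}, we obtain
\[
\one^\top\zeta
=\one^\top z+\sum_{i=1}^{\ell}(2^i-1)(\varepsilon_i+2r_i^\top z)=N.
\]
It follows that
\[
\det\begin{pmatrix}I+2B&2\beta\\ \one^\top&1\end{pmatrix}
=\det(I+2B)\,(1-2\cdot\one^\top\zeta)=1-2N=k.
\]
Lemma~\ref{lem:doubling} now provides the desired tournament.
\end{proof}

In order to apply Theorem~\ref{thm:explicit} to a given $n$, we need a Hadamard
order close to $\sqrt n/2$. For $x\ge1$, let $\delta(x)$ be the difference
between $x$ and the largest Hadamard order not exceeding $x$. The following
consequence of a theorem of \citet{Livi12} is the only nonelementary result we
use.

\begin{lemma}[\citealp{BOS12}, Section~2]\label{lem:gaps}
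$\delta(x)=O(x^{1/6})$.
\end{lemma}

We can now state our main result.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that, for every even $n\ge2$ and every positive
odd
\[
k\le n^{n/4}e^{-Cn^{7/12}},
\]
there is a tournament $T$ of order $n$ with two alternatives $w$ and $c$ such
that $\pf(T)=k$ and $\pf(T-\{w,c\})=1$. In particular, $k\in\D(n)$.
\end{theorem}

\begin{proof}
By increasing $C$, we can make the statement vacuous for any finite set of
orders. We may thus assume that $n$ is large. Let
$M=n/2-\lfloor\log_2n\rfloor-3$, and let $x$ be the positive solution of
$x(2x+1)=M$, so that $x=\sqrt n/2-O(1)$. Let $s=x-\delta(x)$, which is a
Hadamard order, and let $v=\lfloor M/s\rfloor$.

Since $s(2s+1)\le M$, we have $v\ge2s+1$. Since $s^2\le n$, the number $\ell$
in Theorem~\ref{thm:explicit} is at most $\lfloor\log_2n\rfloor+2$, and hence
$2(vs+\ell+1)\le n$. Thus, Theorem~\ref{thm:explicit} applies, and it only
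remains to estimate $(2s)^{vs}$. As $\delta(x)=o(\sqrt n)$, we have
\[
vs=\frac n2-O(\sqrt n)
\qquad\text{and}\qquad
\ln(2s)=\frac12\ln n-O\!\left(\frac{1+\delta(x)}{\sqrt n}\right).
\]
Multiplying these estimates gives
\begin{equation}\label{eq:error}
\ln\bigl((2s)^{vs}\bigr)\ge\frac n4\ln n
-O\bigl(\sqrt n\,(\ln n+\delta(x))\bigr).
\end{equation}
By Lemma~\ref{lem:gaps}, $\delta(x)=O(n^{1/12})$, so the error term is
$O(n^{7/12})$.
\end{proof}

Combining Theorem~\ref{thm:main} with \eqref{eq:hadamard} locates the first
missing determinant.

\begin{corollary}\label{cor:first}
For even $n$, both the smallest positive odd integer outside $\D(n)$ and the
cardinality of $\D(n)$ are equal to $n^{n/4}e^{-O(n^{7/12})}$.
\end{corollary}

We also obtain a quantitative answer to the question of \citet{BBCL22}. The
bound of \citet{KMP+24} gives order $O(\sqrt k)$ here.

\begin{corollary}\label{cor:order}
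As $k\to\infty$ through the odd integers, the least order of a tournament with
determinant $k^2$ is $(4+o(1))\ln k/\ln\ln k$.
\end{corollary}

\begin{proof}
Fix $\eta\in(0,1)$ and let $k$ be large. If $n\le(4-\eta)\ln k/\ln\ln k$, then
$\frac n4\ln n<\ln k$, and \eqref{eq:hadamard} implies $k\notin\D(n)$. If $n$ is
the least even integer above $(4+\eta)\ln k/\ln\ln k$, then
$\frac n4\ln n-Cn^{7/12}\ge\ln k$, and Theorem~\ref{thm:main} implies
$k\in\D(n)$.
\end{proof}

The second part of the conclusion of Theorem~\ref{thm:main} yields the analogue
for tournaments of the theorem of \citet{AlVu97}. The exponent is half of that
for unrestricted sign matrices.

\begin{corollary}\label{cor:inverse}
The largest absolute value of an entry of $G(T)^{-1}$, over all tournaments $T$
of even order $n$, is $n^{n/4}e^{-O(n^{7/12})}$. This remains true when only
tournaments with determinant $1$ are considered.
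\end{corollary}

\begin{proof}
By the Pfaffian cofactor formula, the off-diagonal entries of $G(T)^{-1}$ are
$\pm\pf(T-\{a,b\})/\pf(T)$, and the diagonal entries are zero. The upper bound
thus follows from \eqref{eq:hadamard}.

For the lower bound, apply Theorem~\ref{thm:main} with order $n+2$ and the
largest admissible $k$. Call the resulting tournament $T'$ and let
$T=T'-\{w,c\}$, so that $\det G(T)=1$. Let $g_w,g_c\in\{-1,1\}^n$ be the
columns of $w$ and $c$ in $G(T')$, restricted to the alternatives of $T$. The
Schur complement of $G(T)$ in $G(T')$ is a skew-symmetric $2\times2$ matrix,
which gives
\[
k=\bigl|g(w,c)+g_w^\top G(T)^{-1}g_c\bigr|.
\]
Hence, some entry of $G(T)^{-1}$ has absolute value at least $(k-1)/n^2$.
\end{proof}

\begin{remark}
The last row and column in Lemma~\ref{lem:doubling} cannot be dispensed with.
All principal minors of order one or two of an oriented matrix $B$ vanish, so
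$\det(I+2B)\equiv1\pmod 8$. Doubling alone would therefore miss every
$k\equiv\pm3\pmod8$.
\end{remark}

\begin{remark}\label{rem:error}
Inequality~\eqref{eq:error} holds whenever $\delta(x)=o(x)$, so other bounds on
$\delta$ translate directly into other error terms. Paley's Hadamard matrices
and the prime number theorem already give $\delta(x)=o(x)$, and hence an error
term of $o(n)$ without Lemma~\ref{lem:gaps}. The recent bound
$\delta(x)\le\exp(O(\sqrt{\ln x}))$ \citep[Lemma~D.1]{Trade26}, which builds on
work of Kolpakov, improves $n^{7/12}$ to $n^{1/2+o(1)}$ throughout this paper.
The Hadamard conjecture would give $\sqrt n\ln n$.
\end{remark}

\section{Optimal Strategies of Tournament Games}
\label{sec:games}

A probability distribution $p$ on the alternatives of $T$ is an \emph{optimal
strategy} if $G(T)p\le0$, that is, if no alternative has a positive expected
payoff against $p$. Every tournament has exactly one optimal strategy $p_T$
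\citep{LLL93,FiRy95a}. We say that $T$ is \emph{positive} if $p_T$ has full
support.

\begin{definition}
Let $\alpha_n$ be the smallest positive value of $p_T(a)$ over all tournaments
$T$ of order $n$ and all alternatives $a$ of $T$.
\end{definition}

Our construction controls determinants, but it says nothing about the signs of
a kernel vector. Local reversals take care of these signs. The same observation
underlies known counting results for optimal strategies
\citep{FiRy95a,Bran17}.

\begin{lemma}\label{lem:reversal}
Every tournament $T=(A,\succ)$ of odd order can be turned by local reversals
into a positive tournament $T'$ such that, for all $a\in A$,
\[
p_{T'}(a)=\frac{\pf(T-a)}{\sum_{b\in A}\pf(T-b)}.
\]
\end{lemma}

\begin{proof}
Let $\kappa$ be as in Lemma~\ref{lem:kernel} and perform a local reversal at
every $a$ with $\kappa_a<0$. Then $G(T')=DG(T)D$, where $D$ is the diagonal
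matrix of the signs of $\kappa$. The vector $D\kappa$ has entries $\pf(T-a)>0$
and satisfies $G(T')D\kappa=DG(T)\kappa=0$. After normalization, it is therefore
the optimal strategy of $T'$.
\end{proof}

It turns out that the ratio of two probabilities can be prescribed exactly.

\begin{theorem}\label{thm:ratio}
Let $C$ be the constant from Theorem~\ref{thm:main}. For every even $n\ge2$ and
every positive odd $k\le n^{n/4}e^{-Cn^{7/12}}$, there is a positive tournament
of order $n+1$ whose optimal strategy plays one alternative exactly $k$ times
as often as another.
\end{theorem}

\begin{proof}
Take $T$, $w$, and $c$ from Theorem~\ref{thm:main}, and let $T^+$ arise from $T$
by adding a twin $w'$ of $w$. Then $\pf(T^+-w')=\pf(T)=k$. Since $w$ and $w'$
are also twins in $T^+-c$, Lemma~\ref{lem:twins} gives
$\pf(T^+-c)=\pf(T-\{w,c\})=1$. By Lemma~\ref{lem:reversal}, local reversals turn
$T^+$ into a positive tournament whose optimal strategy $p$ satisfies
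$p(w')=k\,p(c)$.
\end{proof}

\begin{theorem}\label{thm:prob}
$n^{-(n+1)/4}\le\alpha_n\le n^{-n/4}e^{O(n^{7/12})}$.
\end{theorem}

\begin{proof}
For the lower bound, let $T$ be a tournament of order $n$, let $p=p_T$, and let
$S$ be the subtournament on the support of $p$. Since $p^\top G(T)p=0$ and
$G(T)p\le0$, the restriction of $p$ to its support lies in the kernel of $G(S)$.
Tournaments of even order have nonzero determinant, so $S$ has odd order
$q\le n$. By Lemma~\ref{lem:kernel}, every alternative $a$ of $S$ satisfies
\[
p(a)=\frac{\pf(S-a)}{\sum_b\pf(S-b)}\ge q^{-(q+1)/4}\ge n^{-(n+1)/4}.
\]

For the upper bound, first let $n$ be odd and large. Applying
Theorem~\ref{thm:ratio} with $n-1$ in place of $n$ and the largest admissible
$k$, we obtain a positive probability of at most
$1/k=n^{-n/4}e^{O(n^{7/12})}$. If $n$ is even, add to the example of order $n-1$
an alternative that is dominated by all others. This leaves the optimal
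strategy unchanged, so $\alpha_n\le\alpha_{n-1}$.
\end{proof}

Theorem~\ref{thm:prob} has a consequence that refers to neither matrices nor
games, once the tournament is known to be positive. A tournament is
\emph{regular} if every alternative dominates exactly half of the others. A
\emph{blow-up} of $T$ replaces each alternative $a$ with a nonempty tournament
$T_a$ and lets all of $T_a$ dominate all of $T_b$ whenever $a\succ b$. It is
well known that every positive tournament has a regular blow-up
\citep[see, e.g.,][]{LLL93,BBSS18}. We can now say how large this blow-up has
to be.

\begin{corollary}\label{cor:blowup}
Let $n$ be odd. Every positive tournament of order $n$ has a regular blow-up of
order at most $n^{(n+1)/4}$. For some positive tournament of order $n$, every
regular blow-up has order at least $n^{n/4}e^{-O(n^{7/12})}$.
\end{corollary}

\begin{proof}
Let $T$ be positive. Then $G(T)p_T=0$, so by Lemma~\ref{lem:kernel} the vector
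of the odd numbers $\pf(T-a)$ lies in the kernel of $G(T)$. Taking each $T_a$ to
be a regular tournament of order $\pf(T-a)$ yields a regular blow-up of order at
most $n^{(n+1)/4}$.

Conversely, consider any regular blow-up of $T$, and let $t_a$ be the order of
$T_a$. Summing outdegree minus indegree over the alternatives of $T_a$ gives
$t_a\,(G(T)t)_a=0$. Hence, $G(T)t=0$ and $t$ is proportional to $p_T$. The order
of the blow-up is therefore $t_a/p_T(a)\ge1/p_T(a)$ for every $a$. The claim
follows by taking $T$ from Theorem~\ref{thm:ratio}.
\end{proof}

\begin{remark}
All of our bounds leave a subexponential factor undetermined. In particular, we
do not know whether the first value missing from $\D(n)$ is within a polynomial
factor of the maximum of $\D(n)$. Nor do our results decide whether $\D(n)$
misses an odd integer below its maximum for \emph{every} even $n\ge8$, which is
the other part of Question~(d) of \citet{KMP+24}.
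\end{remark}

\end{document}
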